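\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,tikz}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Bd}{Bd}
\DeclareMathOperator{\Int}{Int}

\title{\normalsize\bf A SHORT PROOF OF THE REPRESENTATION THEOREM\\ FOR DEHN TWISTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Zuddas proved that, after stabilizing a given simple branched covering
$F\to B^2$, the Dehn twist about a curve in $F$ lifts a half-twist exactly
when the curve is not null-homologous. We give a short self-contained proof.
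It uses a single move, in which one stabilization removes one edge from a
polygon.

\medskip\noindent
{\sl Keywords}\/: surface, Dehn twist, half-twist, branched covering,
stabilization.

\medskip\noindent
{\sl AMS Classification}\/: 57M12, 57K20.
\end{abstract}

\section*{Introduction and main results}

Let $p:F\to B^2$ be a simple branched covering of the disc by a compact
connected oriented surface. A braid $k$, regarded as a mapping class of
$B^2$ that permutes the branching points, {\sl lifts} to a mapping class
$h$ of $F$ if there are representatives, both fixing the boundary
pointwise, for which this square commutes:
$$\begin{CD}
F @>h>> F\\
@VpVV @VVpV\\
B^2 @>>k> B^2
\end{CD}$$
The simplest braids are the half-twists, and those that lift give Dehn
twists. Zuddas \cite{Z} determined which Dehn twists occur, when trivial
sheets may be added to the covering. Our purpose is to give a simpler proof
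of his result.

\begin{theorem}[Representation Theorem]\label{main}
Let $p:F\to B^2$ be any simple branched covering, and $\gamma\subset\Int F$
a simple closed curve. The following are equivalent:
\begin{enumerate}
\item[(i)] after finitely many stabilizations of $p$, some half-twist lifts
to the Dehn twist $t_\gamma$;
\item[(ii)] $[\gamma]\neq0$ in $H_1(F)$.
\end{enumerate}
\end{theorem}

The boundary of $F$ may be disconnected and $\gamma$ may separate. The
stabilized surface is identified with $F$ in the natural way, so the
conclusion concerns $t_\gamma$ itself, and not merely its conjugacy class.

The only earlier proof we know in this generality is the original one. It
removes the double points of $p(\gamma)$ by a calculus of moves on labelled
diagrams. To do so it must clear branching points out of monogons, bigons
and triangles, repeat the process for an auxiliary arc, and treat embedded
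diagrams separately. It also uses the classification of simple coverings
$B^2\to B^2$. For connected boundary there is an older route, which is to
conjugate one liftable half-twist. That route rests on the theorem of
Montesinos and Morton \cite{MM} that in degree at least three every mapping
class lifts a braid.

Our proof pays no attention to double points, or to the branching points
that $p(\gamma)$ encloses. We make the curve polygonal and count its edges.
If a new sheet is glued in along two consecutive edges, then the triangle
they span lies in that sheet, where nothing obstructs it. So the two edges
can be replaced by one. When only two edges are left they have the same
projection, and the half-twist is in sight. We run this induction twice,
first on an arc that crosses $\gamma$ once, and then on $\gamma$. No
classification of coverings and no generators of the mapping class group
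are needed.

As in \cite{Z}, several curves can be handled together.

\begin{corollary}\label{family}
Given $p:F\to B^2$ and finitely many homologically non-trivial simple closed
curves in $\Int F$, one can stabilize $p$ so that each of their Dehn twists
is the lifting of a half-twist.
\end{corollary}

This is what is needed to factor an allowable Lefschetz fibration over the
disc through a branched covering of $B^2\times B^2$; see \cite{LP,Z,APZ}.

Two ideas are taken from \cite{Z}: reaching $\gamma$ from both sides along
a transverse arc, and using a new sheet to pass over the old branching
points. Gluing in a sheet along an arc is classical cut-and-paste. It is a
boundary version of the bubbling of branched projective structures
\cite{CDF}. Pushing a polygon across a triangle is the elementary move of
combinatorial knot theory \cite{AB}. Our contribution is to glue the sheet
along the curve itself, and the induction that results.

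Section \ref{prelim} recalls stabilizations and liftable half-twists, and
Section \ref{cor} deduces the corollary. Section \ref{moves} contains the
induction, from which Theorem \ref{main} follows in Section \ref{proof}.
We close with some remarks.

\section{Preliminaries}\label{prelim}

We orient $F$ so that $p$ preserves orientation. The set of branching points
is $B_p\subset\Int B^2$. Over each of them lies exactly one {\sl singular
point}, near which $p$ has the form $z\mapsto z^2$. Elsewhere $p$ is a local
homeomorphism.

All arcs and closed curves are embedded. An arc is {\sl proper} if it meets
the boundary exactly in its two ends, and these may slide along the boundary
during an isotopy. A {\sl lift} of an arc of $B^2$ is an arc of $F$ that
$p$ maps homeomorphically onto it. Corners are allowed throughout, since
they can be rounded at the end.

\paragraph{Stabilizations.}
To stabilize a covering of degree $d$ means to add a sheet $d+1$ and one
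branching point, whose monodromy is $(i\ \,d{+}1)$ for some $i\le d$. We
use the following concrete description.

A {\sl slit} is an arc $s\subset F-p^{-1}(B_p)$ on which $p$ is injective,
and which meets $\Bd F$ exactly in its initial point. Let $F_s$ be $F$ cut
open along $s$, and let $S$ be a copy of $B^2$ cut open along $p(s)$. Each
cut has a left and a right bank. Glue the right bank of $F_s$ to the left
bank of $S$, and the left bank of $F_s$ to the right bank of $S$. This gives
a simple branched covering
$$\widehat p:\widehat F=F_s\cup S\longrightarrow B^2,$$
with one new singular point, at the tip of $s$. To see that it is a
stabilization, define the sheets of $p$ by disjoint arcs from $B_p$ to
$\Bd B^2$ that avoid $p(s)$. Then $s$ lies in a single sheet $i$, and we
have added the arc $p(s)$ with the transposition $(i\ \,d{+}1)$.

A regular neighbourhood of $s$ is a disc cut off $F$ by a proper arc, and
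the construction replaces it by another such disc. The natural
identification $F\cong\widehat F$ is the identity outside these discs. So a
curve or proper arc that misses $s$ keeps its isotopy class. The same holds
for one that runs along a bank of $s$ without crossing $s$, as one sees by
pushing it slightly off that bank. After a stabilization we write $p$ and
$F$ again.

\paragraph{Half-twists.}
The half-twist about an arc $\alpha$ that meets $B_p$ exactly in its two
ends is denoted by $t_\alpha$.

\begin{definition}
A closed curve or proper arc $c\subset F$ is folded over an arc
$\alpha\subset B^2$ if $c$ is the union of two distinct lifts of $\alpha$,
and the interior of $\alpha$ misses $B_p$.
\end{definition}

The two lifts can meet only at singular points. Hence $\alpha$ joins two
branching points if $c$ is closed, and joins a branching point to $\Bd B^2$
if $c$ is a proper arc. The next fact is standard (see \cite{MP}), and we
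recall its proof.

\begin{proposition}\label{lift}
The half-twist $t_\alpha$ lifts if and only if some closed curve $c$ is
folded over $\alpha$. Its lifting is then $t_c$.
\end{proposition}

\begin{proof}
Let $D$ be a disc neighbourhood of $\alpha$ that supports $t_\alpha$ and
contains no further branching point. A lifting fixes $\Bd F$, so it is the
identity over the connected set $B^2-\Int D$. Therefore $t_\alpha$ preserves
the monodromy over $D$. It carries one standard meridian of $D-B_p$ to the
other, so the two have the same transposition. This says that two lifts of
$\alpha$ share both ends.

Conversely, let $c$ be folded over $\alpha$. Then $p^{-1}(D)$ consists of an
annulus with core $c$, which covers $D$ twice, and of discs that cover it
once. On the annulus $t_\alpha$ lifts to the Dehn twist. On each disc it
lifts to a homeomorphism isotopic to the identity relative to the boundary.
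\end{proof}

\section{Proof of the corollary}\label{cor}

Apply Theorem \ref{main} to the curves in turn. By Proposition \ref{lift},
we need only check that a closed curve $c$ folded over $\alpha$ remains
isotopic to a folded curve after stabilization along a slit $s$. Push
$\alpha$ off $p(s)$, across its tip, by an isotopy of $B^2$ that fixes
$B_p$. This isotopy lifts to $F$ and takes $c$ to a folded curve that the
stabilization leaves untouched. \qed

\section{Polygons and the triangle move}\label{moves}

By a {\sl half-disc} we mean a closed disc $N$ cut off $B^2$ by a proper
arc $\ell$ that misses $B_p$. We show that a curve which is already folded
over a half-disc can be folded completely.

\begin{definition}
A closed curve or proper arc $c\subset F$ has a stem if there are a
half-disc $N$ and an arc $\beta\subset N$ such that:
\begin{enumerate}
\item[(a)] $\beta\cap\ell$ is an end point $o$ of $\beta$, and the interior
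of $\beta$ misses $B_p$;
\item[(b)] $c\cap p^{-1}(N)$ is the union of two distinct lifts of $\beta$,
and the rest of $c$ is an open arc joining their ends over $o$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{fold}
If $c$ has a stem, then after finitely many stabilizations $c$ is isotopic
to a folded curve or arc.
\end{lemma}

\begin{proof}
Choose coordinates in which $B^2$ is the unit disc of $\mathbb C$, the
half-disc $N$ is its lower half, and $o=0$. An {\sl edge} is a lift of a
straight segment. After a small isotopy, the part of $c$ over the upper half
is a polygonal arc
$$e_1\cup\dots\cup e_m,\qquad m\ge3,$$
that contains no singular point. Let $w_0,\dots,w_m$ be its vertices and put
$v_j=p(w_j)$. Then $w_0\ne w_m$ and $v_0=v_m=0$, while the other $v_j$ lie
in the open upper half-disc. We use induction on $m$.

Since $p$ is a local homeomorphism along the polygon, small displacements of
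$v_1,\dots,v_{m-1}$ lift to isotopies of $c$. So we may assume that no three
of $v_0,\dots,v_{m-1}$ are collinear, and that no line through two of them
meets $B_p$.

\medskip\noindent{\sl The move.}
Let $T$ be the triangle with vertices $0,v_1,v_2$. Suppose that $T$ lies on
the left of the path $0\to v_1\to v_2$, as in Figure \ref{fig}. (Otherwise
exchange left and right, and use the radius from $1$ in place of the radius
from $-1$.) Let $e_0$ be the lift of the radius $[-1,0]$ that ends at $w_0$.
Then
$$s=e_0\cup e_1\cup e_2$$
is a slit. Moreover $s\cap c=e_1\cup e_2$, because $p(c)$ meets the real
axis only at $0$. Stabilize along $s$.

The curve $c$ arrives at $w_0$ from the lower half-disc, that is, from the
right of $s$. So in $\widehat F$ it follows the right bank of $e_1\cup e_2$
in $F_s$, and is otherwise unchanged. In particular it lies entirely in
$F_s$. That bank is glued to the left bank in the new sheet $S$, which is
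where the copy of $T$ in $S$ has two of its sides. This copy of $T$ is
therefore a disc in $\widehat F$ that meets $c$ exactly in $e_1\cup e_2$.
Push $c$ across it. This isotopy replaces $e_1\cup e_2$ by the third side
$e$, a single edge over $[0,v_2]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\fill[black!6] (-2.4,0) arc (180:360:2.4) -- cycle;
\fill[black!20] (0,0)--(1.2,0.9)--(0.1,1.7)--cycle;
\draw (0,0) circle (2.4);
\draw[dotted] (0,0)--(2.4,0);
\draw (0,0)--(0,-1.2) node[midway,left]{$\beta$};
\draw (0.1,1.7)--(-1.3,1.0)--(1.7,0.45)--(0,0);
\draw[line width=1.8pt] (-2.4,0)--(0,0)--(1.2,0.9)--(0.1,1.7);
\draw[dashed,thick] (0,0)--(0.1,1.7);
\fill (0.1,1.7) circle (2.2pt);
\fill (0,-1.2) circle (2.2pt);
\node[left] at (-2.4,0) {$-1$};
\node[below right] at (0,0) {$0$};
\node[right] at (1.2,0.95) {$v_1$};
\node[above] at (0.1,1.72) {$v_2$};
\node[left] at (-1.3,1.0) {$v_3$};
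\node at (0.45,1.05) {$T$};
\node at (1.2,-1.2) {$N$};
\end{tikzpicture}
\caption{The move, projected to $B^2$. The slit is thick and the new edge is
dashed. Other edges and old branching points may project into $T$, but they
do not affect its copy in the new sheet.}\label{fig}
\end{figure}

\medskip\noindent{\sl If $m=3$,} both $e$ and $e_3$ are lifts of $[0,v_2]$.
Hence $c$ is folded over the arc $\beta\cup[0,v_2]$, and we are done.

\medskip\noindent{\sl If $m>3$,} the stem is unchanged and the polygon
$e\cup e_3\cup\dots\cup e_m$ has $m-1$ edges. To apply induction, we need
only move it off its one singular point $w_2$. Measure angles in $F$ by
means of $p$, so that the total angle at $w_2$ is $4\pi$. The points
$0,v_2,v_3$ are not collinear, so $e$ and $e_3$ divide this angle unequally,
and the smaller part is less than $2\pi$. Its bisector thus makes an angle
less than $\pi$ with each of $e$ and $e_3$. Consequently a short initial
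segment $[w_2,w_2']$ of the bisector spans a thin triangle in $F$ with each
of these edges. The two triangles lie on opposite sides of the bisector. If
the segment is short enough, they meet $c$ only in $e\cup e_3$ and contain
no singular point except $w_2$. Pushing $c$ across them moves the vertex to
$w_2'$ and keeps the number of edges. This completes the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\paragraph{(i) implies (ii).}
By Proposition \ref{lift} we have $t_\gamma=t_c^{\pm1}$, where $c$ is folded
over an arc $\alpha$. A proper arc in $B^2-B_p$ that crosses $\alpha$ once
has a lift $a$ that crosses $c$ once. Hence $[c]\ne0$, and the cycle
$t_c^{\pm1}(a)-a$ represents $\pm[c]$. The same class is represented by
$t_\gamma(a)-a$, so it is a multiple of $[\gamma]$. Thus $[\gamma]\neq0$.

\paragraph{(ii) implies (i).}
Every component of $F-\gamma$ meets $\Bd F$, since otherwise $\gamma$ would
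bound it. So there is a proper arc $a\subset F$ that meets $\gamma$
transversely in one point. We fold first $a$ and then $\gamma$.

\paragraph{Folding the arc.}
Fix a point $*\in\Bd B^2$. Each boundary circle of $F$ contains a point over
$*$. If both ends of $a$ lie on one circle, stabilize along a short slit that
starts on this circle and misses $a\cup\gamma$; the circle then contains at
least two such points. In either case we can slide the ends of $a$ to
distinct points over $*$, and make $a$ project, near both ends, to the radius
through $*$. Now $a$ has a stem, with $N$ a small half-disc around $*$.

By Lemma \ref{fold}, after stabilizations and isotopy $a$ is folded over an
arc $\alpha_0$ from $\Bd B^2$ to a branching point $b$. We carry $\gamma$
along, so that it still crosses $a$ once.

\paragraph{Folding the curve.}
Each component of $p^{-1}(\alpha_0)$ other than $a$ is an arc with one end
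in $\Bd F$ and the other in $\Int F$. Push $\gamma$ off these arcs, across
their interior ends. Then slide the point $\gamma\cap a$ along $a$ to the
singular point over $b$. Near that point $p$ is $z\mapsto z^2$ with $a$ as
the real axis, and we can make $\gamma$ the imaginary axis.

Now $\gamma$ meets $p^{-1}(\alpha_0)$ only in this point. A thin regular
neighbourhood $N$ of $\alpha_0$ is a half-disc. Over it, $\gamma$ consists of
two lifts of the short arc $\beta$ that prolongs $\alpha_0$ from $b$ to the
frontier of $N$. So $\gamma$ has a stem. By Lemma \ref{fold} again, after
further stabilizations $\gamma$ is isotopic to a curve folded over some arc
$\alpha$. By Proposition \ref{lift}, the half-twist $t_\alpha$ lifts to
$t_\gamma$. \qed

\section{Final remarks and open questions}

\begin{remark}
The move shows why the homological hypothesis matters. A corner that turns
left is cut off by a slit arriving from the left of the curve, and a corner
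that turns right by a slit arriving from the right. Slits start on $\Bd F$,
and the boundary can be reached from both sides of $\gamma$ exactly when
$[\gamma]\ne0$.
\end{remark}

\begin{remark}
The proof is constructive, and Lemma \ref{fold} uses $m-2$ stabilizations
for a polygon with $m$ edges. Stabilizations cannot be avoided in general,
as an example of degree three in \cite{Z} shows. We have made no attempt to
minimize the degree, a problem raised in the same paper.
\end{remark}

\begin{question}
Can the sheets added in Lemma \ref{fold} be reused, so that the construction
needs a number of stabilizations independent of $m$?
\end{question}

\end{document}
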